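\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\fc}{\mathcal{F}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Str}{\#\mathrm{Str}}
\newcommand{\Orb}{\#\mathrm{Orb}}
\newcommand{\CSP}{\#\mathrm{CSP}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title{Counting Graphs, Hypergraphs and Orders under Local Constraints:\\
Infinite-Domain \#CSP Dichotomies via Interpolation and Ramsey Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
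The complexity of counting constraint satisfaction problems has been classified over all finite domains. Over an infinite domain one counts solutions up to symmetry, and Liu and Meng recently classified this problem for the rational order. We settle the corresponding problem for the random graph, and more generally for every generic structure made of linear orders and freely chosen relations of any arities. That is, for each finite set of nonnegative rational local constraints, the weighted count of graphs, tournaments, hypergraphs or ordered relational structures on a given vertex set is either computable in polynomial time or \#P-hard. The criterion is decidable: it must be possible to absorb the orders into the relations, and an explicit finite-domain language must be balanced. For unweighted constraints on graphs, tournaments or uniform hypergraphs, the tractable languages are the affine ones. We also prove a dichotomy for the version in which variables may coincide. It gives the counting counterparts of the Bodirsky--Pinsker theorem on graph constraints and of the classification of phylogeny constraints.
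\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Counting over finite domains.}
A counting constraint satisfaction problem (\#CSP) asks for the number, or total weight, of the assignments that satisfy a list of constraints from a fixed language. Creignou and Hermann \cite{ch} showed that an unweighted Boolean language is tractable if it is affine and \#P-hard otherwise. Dichotomies followed for graph homomorphisms \cite{dg,bg}, for relations on any finite domain \cite{bulatov,dr}, for nonnegative weights \cite{ccl}, and for complex weights \cite{cc}.

\paragraph{Constraints on graphs and orders.}
In many problems the unknown is a structure on the set of variables, such as a linear order, a graph or a tree, and each constraint restricts the substructure induced on a few variables. These are the CSPs over infinite homogeneous structures \cite{book}. Their decision versions were classified for the rational order by Bodirsky and K\'ara \cite{bk}, for the random graph by Bodirsky and Pinsker in ``Schaefer's theorem for graphs'' \cite{bp}, and for rooted binary trees by Bodirsky, Jonsson and Pham \cite{bjp}.

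There are two natural counting versions. In the \emph{injective} version, distinct variables denote distinct points, and we count the structures on the variable set that satisfy the constraints. Counting linear extensions, which is \#P-complete \cite{bw}, is an example. In the \emph{orbit} version, variables may coincide, and we count solutions in the infinite structure up to its automorphisms. Liu and Meng \cite{lm} recently classified both versions for $(\mathbb{Q};<)$ with unweighted constraints. The injective version is hard unless every predicate is empty or full, and the orbit version is hard unless every nonempty relation is a conjunction of equalities. Their proof of the first statement uses the classification of permutation groups closed under taking patterns, which is specific to a single linear order. To our knowledge, neither version had been classified for the random graph or for the other structures treated here.

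\paragraph{Our results.}
Our main theorem classifies the injective version for all structures consisting of finitely many linear orders and freely chosen relations.

\begin{theorem*}[Theorem~\ref{thm:main}, informal]
Fix a finite set $\fc$ of nonnegative rational constraint functions on structures with $d\ge0$ linear orders and finite labels on the sets of at most $r$ vertices. The total weight of the structures on a given vertex set can be computed in polynomial time if a local change of labels removes the orders from $\fc$ and an explicit finite-domain language $\fc^\flat$ is balanced. Otherwise the problem is \#P-hard. The criterion is decidable.
\end{theorem*}

The case of one order, no labels and no weights is the permutation dichotomy of \cite{lm}. The case $d=0$ covers state sums on simplicial complexes with spins on faces of every dimension up to $r-1$. For graphs, tournaments and uniform hypergraphs we obtain an analogue of the Creignou--Hermann theorem (Corollary~\ref{cor:affine}). Our second theorem (Theorem~\ref{thm:orbit}) classifies the orbit version for a family of structures that includes $(\mathbb{Q};<)$, the random graph, the random tournament, the random hypergraphs, the phylogeny structure, and all their free superpositions.

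Two obstacles separate the main theorem from the finite-domain theory. The first is that the unknown labels are indexed by sets of vertices, so they cannot be wired together freely. For example, two edge variables with the same endpoints are necessarily the same variable, so a finite-domain hardness gadget need not be a legal instance. In Section~\ref{sec:free} we write the balance condition as an identity between two partition functions, as Dyer and Richerby \cite{dr} did to prove decidability. We then transfer this identity from legal instances to all instances. The transfer uses a higher-dimensional form of edge stretching \cite{dg}, Young's Lov\'asz-type theorem for \#CSP \cite{young}, and Ramsey canonization in the manner of Bodirsky and Pinsker \cite{bp}.

The second obstacle is that a random linear order is not described by independent finite labels. In Section~\ref{sec:ordered} we show that any dependence on the orders gives a kernel of rank at least two on a continuous space. Long paths in this kernel act as weak couplings, and a nonzero higher cumulant lets us count independent sets with them.

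Section~\ref{sec:orbit} treats the orbit version. It follows the padding and rectangularity scheme of \cite{lm}, with a positivity argument replacing their order-specific interpolation.

\section{Preliminaries}
\label{sec:prelim}

Write $[j]=\{1,\ldots,j\}$. All reductions are polynomial-time Turing reductions, and constants may depend on the fixed language.

\paragraph{Finite-Domain \#CSP.}
Let $\hc$ be a finite indexed family of rational-valued functions on a common finite domain. An instance of $\CSP(\hc)$ is a set of variables and a list of constraints, each applying a function of $\hc$ to a tuple of variables. The weight of an assignment is the product of the constraint values, and the partition function $Z_\hc$ is the sum of all weights.

\begin{definition}[Block-rank-1, balanced]
A nonnegative matrix is \emph{block-rank-1} if any two of its columns are linearly dependent or have disjoint supports. A nonnegative family $\hc$ is \emph{balanced} if the following holds for every instance and every two disjoint tuples $\mathbf{u},\mathbf{v}$ of its variables: the matrix whose $(\alpha,\beta)$ entry is the total weight of the assignments with $\mathbf{u}=\alpha$ and $\mathbf{v}=\beta$ is block-rank-1.
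\end{definition}

\paragraph{Generic Structures.}
Fix $d\ge0$, $r\ge1$, and nonempty finite sets $L_1,\ldots,L_r$, where $L_j$ has a right action of the symmetric group $S_j$.

\begin{definition}[Labeling, $X(V)$]
A \emph{labeling} $\ell$ of a finite set $V$ assigns an element $\ell(u)\in L_j$ to each injective tuple $u:[j]\to V$ with $j\in[r]$, so that $\ell(u\circ\tau)=\ell(u)\tau$ for $\tau\in S_j$. A \emph{structure} on $V$ is a pair $(\sigma,\ell)$, where $\sigma$ is a $d$-tuple of linear orders on $V$ and $\ell$ is a labeling. Let $X(V)$ be the set of structures on $V$. A structure $x$ pulls back along an injective tuple $u:[k]\to V$ to a structure $x|_u\in X([k])$.
\end{definition}

Thus a labeling makes one free choice for each nonempty set of at most $r$ vertices. Take $r=2$, $|L_1|=1$ and $|L_2|=2$. The trivial action on $L_2$ gives graphs, and the nontrivial action gives tournaments. For structures in an arbitrary finite relational signature, let the label of a set list the relations that hold on the tuples whose set of entries is exactly that set.

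\begin{definition}[$\Str(\fc)$, $Z(I)$, $Z(I;\sigma)$]
A \emph{constraint function} of arity $k\ge1$ is a map $F:X([k])\to\mathbb{Q}_{\ge0}$. For a finite set $\fc$ of constraint functions, an instance $I$ of $\Str(\fc)$ is a finite set $V$ and a list of pairs $(F,u)$, where $F\in\fc$ and $u$ is an injective tuple in $V$ of the appropriate length. The output is
\[
Z(I)=\sum_{x\in X(V)}\ \prod_{(F,u)}F(x|_u).
\]
Let $Z(I;\sigma)$ be the part of this sum in which the tuple of orders is $\sigma$.
\end{definition}

By adding one-element label sets, we assume that all arities are at most $r$. We also assume that $\fc$ is closed under permuting arguments. Neither assumption changes the problem.

Let $D_j$ be the set of labelings of $[j]$ and $O_j$ the set of $d$-tuples of orders on $[j]$, so that $X([j])=O_j\times D_j$. Let $\iota\in O_j$ be the tuple in which every order is the natural one. For $\varnothing\ne T\subseteq[j]$, let $\partial_T$ denote pullback along the increasing map $[|T|]\to[j]$ with image $T$.

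\begin{definition}[Order-free, $\fc^\flat$]
The set $\fc$ is \emph{order-free} if there are bijections $\theta_\pi:D_j\to D_j$, for $j\in[r]$ and $\pi\in O_j$, such that
\[
\partial_T\,\theta_\pi=\theta_{\partial_T\pi}\,\partial_T
\qquad\text{and}\qquad
F(\pi,y)=F(\iota,\theta_\pi y)
\]
for all nonempty $T\subseteq[j]$, all $y\in D_j$, and all $F\in\fc$ of arity $j$.

The finite-domain language $\fc^\flat$ has domain $D_1\sqcup\cdots\sqcup D_r$. It contains the indicator of the graph of each map $\partial_T:D_j\to D_{|T|}$. For each $F\in\fc$ of arity $j$, it also contains the unary function equal to $F(\iota,\cdot)$ on $D_j$ and to $0$ elsewhere.
\end{definition}

If $d=0$, every $\fc$ is order-free. For a less trivial example, an ordered graph defines the tournament $E(u,v)\oplus[u<v]$, and any set of constraints that depend only on this tournament is order-free.

\begin{theorem}
\label{thm:main}
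If $\fc$ is order-free and $\fc^\flat$ is balanced, then $\Str(\fc)$ is computable in polynomial time. Otherwise it is \#P-hard. The criterion is decidable.
\end{theorem}

\paragraph{Orbits of Solutions.}
Let $\mathbb{A}$ be a countably infinite $\omega$-categorical structure with domain $A$, and let $\Gamma$ be a finite set of relations first-order definable in $\mathbb{A}$ without parameters. The problem $\Orb_{\mathbb{A}}(\Gamma)$ takes a CSP instance over $\Gamma$ with variable set $V$, in which a constraint may repeat a variable. It asks for the number of $\aut(\mathbb{A})$-orbits of solutions in $A^V$. Let $o_k$ be the number of orbits of injective $k$-tuples.

\begin{definition}[Uniform structure]
The structure $\mathbb{A}$ is \emph{uniform} if the following hold.
\begin{itemize}
\item[(U1)] $\aut(\mathbb{A})$ is primitive, and the pointwise stabilizer of a finite set fixes no point outside that set.
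\item[(U2)] The number of orbits on $A\setminus S$ of the pointwise stabilizer of a finite set $S$ depends only on $|S|$.
\item[(U3)] The number $o_k$ is computable in time polynomial in $k$. Moreover, there are $k_0$ and a random variable $\Lambda\ge0$ with $o_{k_0+i}=o_{k_0}\E\Lambda^i$ for all $i\ge0$.
\end{itemize}
\end{definition}

Proposition~\ref{prop:examples} shows that the structures listed in the introduction are uniform.

\begin{theorem}
\label{thm:orbit}
Let $\mathbb{A}$ be uniform. If every relation in $\Gamma$ is empty or is defined by a (possibly empty) conjunction of equalities, then $\Orb_{\mathbb{A}}(\Gamma)$ is computable in polynomial time. Otherwise it is \#P-hard.
\end{theorem}

\paragraph{Tools.}
The proofs rest on the following published results.

\begin{theorem}[Bulatov and Grohe \cite{bg}]
\label{thm:bg}
If a symmetric nonnegative rational matrix $N$ is not block-rank-1, then computing $\sum_{\phi}\prod_{uv\in E(G)}N_{\phi(u),\phi(v)}$ for a given multigraph $G$ is \#P-hard. In particular, counting independent sets is \#P-hard.
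\end{theorem}

\begin{theorem}[Cai, Chen and Lu \cite{ccl}]
\label{thm:ccl}
For nonnegative $\hc$, the problem $\CSP(\hc)$ is computable in polynomial time if $\hc$ is balanced, and is \#P-hard otherwise. Balance is decidable.
\end{theorem}

The next result extends theorems of Lov\'asz \cite{lovasz} and of Cai and Govorov \cite{cg}.

\begin{theorem}[Young \cite{young}]
\label{thm:young}
Let $\hc=(H_i)$ and $\hc'=(H'_i)$ be finite families of rational-valued functions on finite domains, where $H_i$ and $H_i'$ have the same arity. Suppose that replacing each $H_i$ by $H'_i$ preserves the partition function of every instance. Then a single bijection between the domains carries every $H_i$ to $H'_i$.
\end{theorem}

A \emph{palette} is a finite set with $d+1$ linear orders $<_0,\ldots,<_d$. Its elements are called \emph{colors}. Palettes form a Ramsey class \cite{sokic}; see also \cite{bf}. Applying the Ramsey property once for each isomorphism type of size at most $r$ gives the following form.

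\begin{theorem}
\label{thm:ramsey}
For every palette $Q$ and finite set $Y$ there is a palette $P$ with the following property. For every map from the subsets of $P$ of size at most $r$ to $Y$, there is a copy of $Q$ in $P$ inside which the value of a subset depends only on its isomorphism type.
\end{theorem}

\section{Order-Independent Constraints}
\label{sec:free}

We begin with the algorithm.

\begin{lemma}
\label{lem:easy}
If $\fc$ is order-free, then $Z(I;\sigma)$ does not depend on $\sigma$, and $\Str(\fc)$ reduces to $\CSP(\fc^\flat)$.
\end{lemma}
\begin{proof}
Fix a linear order $<$ on $V$, and enumerate every subset and every constraint scope increasingly. A labeling of $V$ is then the same as a family of elements $y_S\in D_{|S|}$, for $S\subseteq V$ with $1\le|S|\le r$, that is compatible with the maps $\partial_T$. The substitution $y_S\mapsto\theta_{\sigma|_S}y_S$ permutes the compatible families and shows that $Z(I;\sigma)=Z(I;<,\ldots,<)$. The right side is the partition function of a $\CSP(\fc^\flat)$ instance with variables $y_S$, and $Z(I)$ is $(|V|!)^d$ times this value.
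\end{proof}

The rest of this section proves converses to both parts of Lemma~\ref{lem:easy}.

\subsection{Complexes and Gadgets}

An arbitrary instance of $\CSP(\fc^\flat)$ describes simplices glued along faces, possibly with loops and parallel cells.

\begin{definition}[Complex, $Z(K)$, $M_K$]
A \emph{complex} $K$ consists of finite sets $K_1,\ldots,K_r$ and maps $\partial_T:K_j\to K_{|T|}$, for $\varnothing\ne T\subseteq[j]$, that compose as pullbacks do, with $\partial_{[j]}$ the identity. In other words, it is a finite semi-simplicial set. The elements of $K_j$ are the \emph{cells of size $j$}. Cells of sizes $1$ and $2$ are \emph{vertices} and \emph{edges}. Each cell of size $j$ also carries a multiset of $j$-ary functions from $\fc$.

A \emph{labeling} of $K$ assigns an element of $L_j$ to each cell of size $j$. Since $D_j\cong\prod_TL_{|T|}$, this is the same as a family of elements $y_c\in D_j$, for $c\in K_j$, with $y_{\partial_Tc}=\partial_Ty_c$. Its weight is $\prod_c\prod_{F\text{ on }c}F(\iota,y_c)$, and $Z(K)$ is the total weight.

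A \emph{marked} complex has two distinguished subcomplexes $A$ and $B$, which may be empty or overlap. The \emph{status} of a cell records which of $A,B$ contain it. Let $M_K(\alpha,\beta)$ be the total weight of the labelings that restrict to $\alpha$ on $A$ and to $\beta$ on $B$.
\end{definition}

\begin{lemma}
\label{lem:glue}
If $M_K$ is block-rank-1 for every marked complex $K$, then $\fc^\flat$ is balanced.
\end{lemma}
\begin{proof}
Take an instance of $\CSP(\fc^\flat)$ and tuples $\mathbf{u},\mathbf{v}$. A variable that occurs in no constraint only repeats rows or columns, or scales the matrix, so we may delete it. If the constraints place a variable in two different sets $D_j$, the matrix is zero. Otherwise each variable has a well-defined size $j$.

Take a simplex of size $j$ for each variable, carrying that variable's unary constraints. For each constraint $y=\partial_Tx$, identify the simplex of $y$ with the face $T$ of the simplex of $x$, and identify their subfaces accordingly. The labelings of the resulting complex $K$ correspond to the assignments that satisfy the binary constraints. Let $A$ and $B$ be generated by the simplices of $\mathbf{u}$ and $\mathbf{v}$. The matrix in the definition of balance is then $M_K$, up to zero rows and columns.
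\end{proof}

\begin{definition}[{$G[K]$}]
Let $G$ be a connected bipartite multigraph with at least one edge and with sides called left and right. For a marked complex $K$, form $G[K]$ from one copy of $K$ per edge of $G$. Identify the copies of $A$ whose edges share their left endpoint, and the copies of $B$ whose edges share their right endpoint. A merged cell carries all the functions of the cells merged.
\end{definition}

Summing first over the cells outside the copies of $A$ and $B$ gives
\begin{equation}
\label{eq:GK}
Z(G[K])=\sum_{(\alpha_u),(\beta_v)}\ \prod_{uv\in E(G)}M_K(\alpha_u,\beta_v),
\end{equation}
where $u$ ranges over left vertices and $v$ over right vertices. Let $G_1$ and $G_2$ have two vertices on each side, with edge multiplicities
$\left(\begin{smallmatrix}3&1\\0&2\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}2&2\\1&1\end{smallmatrix}\right)$ respectively.

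\begin{lemma}
\label{lem:identity}
$M_K$ is block-rank-1 if and only if $Z(G_1[K])=Z(G_2[K])$.
\end{lemma}
\begin{proof}
Write $M=M_K$. By \eqref{eq:GK},
\[
Z(G_1[K])-Z(G_2[K])=\frac12\sum_{\alpha,\alpha',\beta,\beta'}
M_{\alpha\beta}M_{\alpha\beta'}\bigl(M_{\alpha\beta}M_{\alpha'\beta'}-M_{\alpha\beta'}M_{\alpha'\beta}\bigr)^2 .
\]
All terms are nonnegative. They all vanish exactly when any two columns with intersecting supports are linearly dependent.
\end{proof}

We next single out the complexes that are legal instances of $\Str(\fc)$.

\begin{definition}[Graded, simplicial and simple complexes, $Z^*(K)$]
A \emph{graded} complex has its vertices colored from a palette so that, in every cell $c$ of size $j$, the colors of $\partial_{\{1\}}c,\ldots,\partial_{\{j\}}c$ are strictly $<_0$-increasing. The orders $<_1,\ldots,<_d$ on these colors define an element $\pi_c\in O_j$. Define $Z^*(K)$ like $Z(K)$, with $F(\pi_c,y_c)$ in place of $F(\iota,y_c)$.

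A graded complex is \emph{simplicial} if distinct cells have distinct vertex sets. A graded marked complex is \emph{simple} if it is simplicial and every cell has a vertex with the same status as the cell.
\end{definition}

A simplicial complex $K$ defines an instance $I_K$ of $\Str(\fc)$ on its vertices. Pull the orders $<_0,\ldots,<_d$ back to the vertices and break ties arbitrarily, obtaining linear orders $\prec_0,\ldots,\prec_d$. Tied vertices share no cell, so
\begin{equation}
\label{eq:legal}
Z(I_K;\prec_1,\ldots,\prec_d)=c_KZ^*(K),
\qquad
Z(I_K;\prec_0,\ldots,\prec_0)=c_KZ(K).
\end{equation}
Here $c_K$ is the product of $|L_{|S|}|$ over the nonempty vertex sets $S$ of size at most $r$ that are not cells.

If $K$ is graded, then so is $G[K]$. If $K$ is simple, then $G[K]$ is simplicial. Indeed, two cells of $G[K]$ with the same vertices are copies of the same cell $c$ of $K$. Two copies of $c$ are identified exactly when the corresponding copies of a vertex of $c$ with the same status are identified.

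\subsection{Stretching}

The first transfer step removes parallel cells and separates $A$ from $B$.

\begin{lemma}
\label{lem:stretch}
Fix $G$ and $G'$. Let $\Phi(K)$ be one of the two functions $Z(G[K])-Z(G'[K])$ and $Z^*(G[K])-Z(G'[K])$. If $\Phi$ vanishes on all simple complexes, then it vanishes on all graded marked complexes.
\end{lemma}
\begin{proof}
The faces of a cell in a graded complex have distinct color sets. Hence every closed cell is an embedded simplex in the geometric realization, and we can speak of geometric subdivisions.

\emph{The stretching operation.}
Let $E$ be a set of edges of a graded complex $K$, all with the same two colors $a,b$. Let $C$ be the set of cells that contain an edge of $E$. Each $c\in C$ contains exactly one such edge, and is the join of that edge with the opposite face. For $m\ge0$, cut each edge of $E$ into $2m+1$ segments, coloring the points along it alternately with $a$ and $b$. Cut each $c\in C$ correspondingly into $2m+1$ simplices, each carrying all the functions of $c$. The other new cells carry no functions. The result is a graded complex $K^{E,m}$, and $K^{E,0}=K$. We claim that
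\begin{equation}
\label{eq:exppoly}
Z(K^{E,m})=\sum_i a_is_i^m\qquad\text{for all }m\ge0,
\end{equation}
for finitely many real $a_i$ and $s_i>0$, and likewise for $Z^*$.

Fix the labels of the cells of $K$ outside $C$. Number the points along each edge of $E$ by $0,\ldots,2m+1$, starting from the end colored $a$. Let \emph{layer} $i$ consist of one cell for each $c\in C$, namely the join of the $i$th point with the opposite face of $c$. The cells in layers $0$ and $2m+1$ are old, and their labels are fixed. The cells in the other layers are new and pairwise distinct. Between two consecutive layers lies a \emph{slab}, consisting of one copy of each $c\in C$ with the same colors as $c$.

Every face of a cell in a slab lies in that slab, or lies in one of the two adjacent layers, or is an old cell that uses neither $a$ nor $b$. Summing over the labels in the first slab therefore gives a matrix $N$, whose rows and columns are indexed by tuples with one label for each $c\in C$. The following slabs give $N^{\mathsf T},N,N^{\mathsf T},\ldots$ in turn. The contribution of our fixed labels is thus a constant times a fixed entry of $N(N^{\mathsf T}N)^m$. The singular value decomposition of $N$ gives \eqref{eq:exppoly}, including the case $m=0$.

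Now let $K$ be marked, let $e$ be an edge, and subdivide $A$ and $B$ along with $K$. Every new cell has the status of the cell it was cut from. So $G[K^{\{e\},m}]$ is obtained from $G[K]$ by stretching all copies of $e$, and the same holds for $G'$. Hence $\Phi(K^{\{e\},m})$ also has the form \eqref{eq:exppoly}. A Vandermonde matrix with distinct nodes is nonsingular, and the $s_i$ are nonzero, so
\begin{equation}
\label{eq:down}
\Phi(K^{\{e\},m})=0\text{ for all }m\ge1\quad\Longrightarrow\quad\Phi(K)=0 .
\end{equation}

\emph{Reaching a simple complex.}
Fix $K$, and consider the subdivisions $K'$ obtained from it by repeatedly stretching single edges. The \emph{carrier} of a cell of $K'$ is the smallest cell of $K$ containing it. A cell has the status of its carrier. Call an edge of $K'$ \emph{bad} if neither endpoint has the same carrier as the edge. Let $b_j$ be the number of bad edges whose carrier has size $j$.

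Stretch a bad edge $e$ with any $m\ge1$. This removes $e$. The new vertices have the same carrier as $e$, so no segment of $e$ is bad. Every other new edge joins a new vertex to the third vertex of a triangle containing $e$, and has the same carrier as that triangle. It can be bad only if this carrier is strictly larger than the carrier of $e$. Thus $(b_2,\ldots,b_r)$ decreases lexicographically. By \eqref{eq:down} and well-founded induction, it suffices to show that $K'$ is simple when it has no bad edge.

In that case, the carriers of the vertices of a cell $c$ of $K'$ are pairwise comparable. The largest one contains all vertices of $c$, so by convexity it is the carrier of $c$. Hence $c$ has a vertex with the same status. Also, two cells with the same vertices have the same carrier, and each is the convex hull of these vertices in that carrier. So they are equal.
\end{proof}

\subsection{Canonical Isomorphisms}

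Stretching does not handle a simplex that is glued to itself. For this we turn an equality of partition functions into an isomorphism that can be applied cell by cell.

\begin{definition}[Shape, model, $Z_{\mathbf D}$]
A \emph{shape} of size $j\in[r]$ is a pair $s=(\pi,\mu)$, where $\pi\in O_j$ and $\mu$ is a marking of the simplex on $[j]$. Restriction to a face gives a shape $\partial_Ts$. A \emph{model} $\mathbf D$ consists of a nonempty finite set $D_s$ for each shape, maps $\partial_T:D_s\to D_{\partial_Ts}$ that compose as pullbacks do, and a function $F_s:D_s\to\mathbb{Q}$ for each $F\in\fc$ whose arity is the size of $s$.

Each cell $c$ of a graded marked complex $K$ has a shape $s_c$. Let $Z_{\mathbf D}(K)$ be the sum of $\prod_c\prod_{F\text{ on }c}F_{s_c}(y_c)$ over all families $y_c\in D_{s_c}$ with $y_{\partial_Tc}=\partial_Ty_c$.
\end{definition}

\begin{lemma}
\label{lem:canonical}
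Suppose that $Z_{\mathbf D}(K)=Z_{\mathbf D'}(K)$ for all graded marked complexes $K$. Then there are bijections $\theta_s:D_s\to D'_s$ with $\partial_T\theta_s=\theta_{\partial_Ts}\partial_T$ and $F_s=F'_s\circ\theta_s$ for all $s$, $T$ and $F$.
\end{lemma}
\begin{proof}
Fix a palette $P$. A nonempty set $S\subseteq P$ of size at most $r$, enumerated by $<_0$, and a marking $\mu$ of the simplex on $S$ determine a shape $s(S,\mu)$. Define a family $\hc_P$ whose domain is the disjoint union of one copy of $D_{s(S,\mu)}$ for each pair $(S,\mu)$. Call these copies \emph{parts}. For each part, $\hc_P$ contains the indicator of the graph of each $\partial_T$, viewed as a map to the part of the corresponding face. It also contains the functions $F_{s(S,\mu)}$ on that part, extended by zero. Define $\hc'_P$ from $\mathbf D'$ in the same way.

Consider an instance in which every variable occurs in a constraint. If some variable is placed in two different parts, both partition functions are zero. Otherwise the gluing in Lemma~\ref{lem:glue} produces a graded marked complex $K$, and the two partition functions are $Z_{\mathbf D}(K)$ and $Z_{\mathbf D'}(K)$. An unconstrained variable multiplies them by the two domain sizes. These sizes agree, since the hypothesis for a single simplex gives $|D_s|=|D'_s|$.

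By Theorem~\ref{thm:young}, the families $\hc_P$ and $\hc'_P$ are isomorphic. The graph of the identity map of each part belongs to the family, so the isomorphism preserves parts. We obtain bijections $\theta_{S,\mu}$ with the required properties, except that they may depend on $S$ and not only on its type.

The tuple $(\theta_{S,\mu})_\mu$ lies in a finite set $Y$ that does not depend on $P$. Let $Q$ be a palette containing all isomorphism types of size at most $r$, and take $P$ from Theorem~\ref{thm:ramsey}. Inside a suitable copy of $Q$, the bijection $\theta_{S,\mu}$ depends only on $s(S,\mu)$. These bijections prove the lemma.
\end{proof}

\begin{proposition}
\label{prop:orderfree}
If $Z(I;\sigma)$ is independent of $\sigma$ for every instance $I$, then $\fc$ is order-free.
\end{proposition}
\begin{proof}
By \eqref{eq:legal}, $Z^*(K)=Z(K)$ for every simple $K$. Lemma~\ref{lem:stretch}, with $G=G'$ a single edge, extends this to all graded marked complexes. Both sides come from models with $D_{(\pi,\mu)}=D_j$, with functions $F(\pi,\cdot)$ and $F(\iota,\cdot)$ respectively. Apply Lemma~\ref{lem:canonical}, and take the bijections for the empty marking.
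\end{proof}

\begin{proposition}
\label{prop:unbalanced}
If $\fc$ is order-free and $\fc^\flat$ is not balanced, then $\Str(\fc)$ is \#P-hard.
\end{proposition}
\begin{proof}
We first show that $M_K$ fails to be block-rank-1 for some simple $K$. Suppose not. By Lemmas~\ref{lem:identity} and~\ref{lem:stretch}, we then have $Z(G_1[K])=Z(G_2[K])$ for all graded marked $K$.

For $i=1,2$, define a model $\mathbf D^i$ as follows. Its set for the shape $(\pi,\mu)$ consists of the labelings of $G_i[K_\mu]$, where $K_\mu$ is the simplex with marking $\mu$. The function associated with $F$ is the product of $F(\iota,\cdot)$ over the six copies of $K_\mu$. A labeling of $G_i[K]$ assigns to each cell of $K$ a tuple of labels, one for each of its copies, and the indexing of the copies depends only on the status of the cell. Hence $Z_{\mathbf D^i}(K)=Z(G_i[K])$.

These models ignore $\pi$. So the same formula computes $Z(G_i[K])$ for an arbitrary marked complex, graded or not, if we put $\pi_c=\iota$ for every cell. Lemma~\ref{lem:canonical} supplies bijections $\theta_{(\iota,\mu)}$. Since $\partial_T\iota=\iota$, applying them cell by cell shows that $Z(G_1[K])=Z(G_2[K])$ for every marked complex. By Lemmas~\ref{lem:identity} and~\ref{lem:glue}, $\fc^\flat$ is balanced, a contradiction.

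Now fix a simple $K$ for which $M=M_K$ is not block-rank-1. Each $G[K]$ is simplicial, so by Lemma~\ref{lem:easy} and \eqref{eq:legal} one oracle call computes \eqref{eq:GK}. Consider the symmetric matrix $\left(\begin{smallmatrix}0&M\\M^{\mathsf T}&0\end{smallmatrix}\right)$. Its partition function is multiplicative over components, is trivial on isolated vertices, and vanishes on nonbipartite graphs. On any other connected graph it is the sum of \eqref{eq:GK} over the two choices of the left side. The matrix is not block-rank-1, so Theorem~\ref{thm:bg} applies.
\end{proof}

\section{Order-Dependent Constraints}
\label{sec:ordered}

This section proves the remaining case.

\begin{proposition}
\label{prop:ordered}
If $Z(I;\sigma)$ depends on $\sigma$ for some instance $I$, then $\Str(\fc)$ is \#P-hard.
\end{proposition}

The reduction uses only rational arithmetic. The eigenvalues and eigenfunctions below appear only in its analysis. We write $c$ and $C$ for positive constants that may change from line to line.

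\subsection{The Kernel}

Any two tuples of orders are connected by adjacent transpositions. So there is a vertex $v$ of $I$ such that $Z(I;\sigma)$ changes when only $v$ is moved. Put $U=V\setminus\{v\}$ and $n_0=|U|$. For $a\in L_1$, $\mathbf i\in\{0,\ldots,n_0\}^d$ and $y\in X(U)$, let $f(a,\mathbf i,y)$ be the average weight of the structures on $V$ in which $v$ has label $a$, the set $U$ carries $y$, and exactly $i_t$ vertices precede $v$ in the $t$th order. By the choice of $v$,
\begin{equation}
\label{eq:nonconstant}
f(a,\cdot,y)\text{ is not constant, for some $a$ and $y$.}
\end{equation}

A uniformly random structure is obtained by giving each vertex an independent uniform point of $(0,1)^d$, ordering the vertices by each coordinate, and choosing a uniform labeling. Let $\Omega=(0,1)^d\times L_1$, with the uniform probability measure. Let $\omega$ denote the random points and labeling of $U$, and $y(\omega)$ the resulting structure. Let $\mathbf i(p,\omega)$ record the position of a point $p$ among the points of $\omega$. For $x=(p,a)$ and $x'$ in $\Omega$, define
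\[
M(x,\omega)=f\bigl(a,\mathbf i(p,\omega),y(\omega)\bigr),
\qquad
W(x,x')=\E_\omega\,M(x,\omega)M(x',\omega).
\]
Given a loopless graph $H$, replace each edge by two copies of $I$ that share a fresh copy of $U$, with the two endpoints playing the role of $v$. Labels on distinct sets are independent. So the average weight of the resulting instance is
\[
t(H,W)=\int_{\Omega^{V(H)}}\prod_{uu'\in E(H)}W(x_u,x_{u'})\,dx,
\]
and one oracle call computes this rational number exactly. Let $W_m$ be the kernel of the $m$th power of the integral operator with kernel $W$. It is the kernel realized by a path of length $m$.

\begin{lemma}
\label{lem:spectral}
After discarding points $x$ with $W(x,\cdot)=0$, the space $\Omega$ splits into finitely many \emph{components}, with $W=0$ almost everywhere between different components. On each component there are $\lambda>0$ and a bounded function $\psi>0$ such that, for $m\ge3$,
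\[
W_m(x,x')=\lambda^m\psi(x)\psi(x')\bigl(1+\delta_m(x,x')\bigr).
\]
Either $\delta_m=0$ for all $m$, and we call the component \emph{trivial}, or
\[
\delta_m(x,x')=\rho^m\bigl(\langle\xi(x),\xi(x')\rangle+O(\eta^m)\bigr)
\]
uniformly in $x,x'$. Here $\rho,\eta\in(0,1)$, and $\xi$ is a bounded map to some $\mathbb{R}^q$, $q\ge1$, whose coordinates together with the constant $1$ are linearly independent. At least one component is nontrivial.
\end{lemma}
\begin{proof}
The probability that $\mathbf i(p,\omega)=\mathbf i$ is $b_{\mathbf i}(p)=\prod_t\binom{n_0}{i_t}p_t^{i_t}(1-p_t)^{n_0-i_t}$. Let $J_a$ be the set of $\mathbf i$ for which $f(a,\mathbf i,\cdot)$ is not identically zero, and put $h(p,a)=\sum_{\mathbf i\in J_a}b_{\mathbf i}(p)$. Discard the labels $a$ with $J_a=\varnothing$.

The event $\mathbf i(p,\omega)=\mathbf i(p',\omega)=\mathbf i$ is independent of $y(\omega)$. Its probability is
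\[
\prod_t\binom{n_0}{i_t}\min(p_t,p'_t)^{i_t}\bigl(1-\max(p_t,p'_t)\bigr)^{n_0-i_t}\ \ge\ c\,b_{\mathbf i}(p)b_{\mathbf i}(p').
\]
Also, $M(x,\omega)$ is bounded and vanishes unless $\mathbf i(p,\omega)\in J_a$. Consequently
\begin{equation}
\label{eq:bounds}
W(x,x')\le C\,h(x),
\qquad
W\bigl((p,a),(p',a)\bigr)\ge c\sum_{\mathbf i\in J_a}b_{\mathbf i}(p)b_{\mathbf i}(p')>0 .
\end{equation}
Join two labels if $W$ is not almost everywhere zero on the product of their cubes. The connected classes of labels define the components.

On a component, the integral operator $T$ is compact and positive semidefinite, and its kernel is nonnegative and irreducible. By the Perron--Frobenius theorem for integral operators, its largest eigenvalue $\lambda$ is simple and has a positive unit eigenfunction $\psi$. Applying \eqref{eq:bounds} to $\psi=T\psi/\lambda$ gives $\psi\ge ch$. Similarly, every eigenfunction $\varphi$ with a nonzero eigenvalue satisfies $|\varphi|\le Ch$.

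If $T$ has rank one, the component is trivial. Otherwise let $\rho\lambda$ be the next eigenvalue and $\varphi_1,\ldots,\varphi_q$ an orthonormal basis of its eigenspace. Put $\xi_i=\varphi_i/\psi$, which is bounded. Let $R$ be the remaining spectral part of $T$, so that $\|R\|\le\eta\rho\lambda$ for some $\eta\in(0,1)$. Its contribution to $W_m(x,x')$ is $\langle W(x,\cdot),R^{m-2}W(x',\cdot)\rangle$. By \eqref{eq:bounds}, this is at most $C(\eta\rho\lambda)^m\psi(x)\psi(x')$ in absolute value, which proves the expansion.

Finally, suppose that the component of the label $a$ in \eqref{eq:nonconstant} is trivial. On this component $M$ has rank one, so $M(x,\omega)=g(x)g'(\omega)$ almost everywhere. For almost every $\omega$ with $g'(\omega)\ne0$, the function $g(\cdot,a)$ is almost everywhere constant on each box of the grid cut out by the coordinates of the points of $\omega$. Choose two such $\omega$ with no coordinate in common. Any two adjacent boxes of the first grid meet a common box of the second, so $g(\cdot,a)$ is almost everywhere constant. This contradicts \eqref{eq:nonconstant}.
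\end{proof}

\subsection{Moments and Cumulants}

We index the data of Lemma~\ref{lem:spectral} by the component $s$. Let $\lambda$ be the largest $\lambda_s$ over the nontrivial components. Let $\rho$ be the largest $\rho_s$ over the nontrivial components with $\lambda_s=\lambda$. Call a nontrivial component \emph{leading} if it attains both values. For an integer $\Delta\ge1$, put $z_{s,\Delta}=\int\psi_s^\Delta$, and let $\nu_{s,\Delta}$ be the probability measure with density $\psi_s^\Delta/z_{s,\Delta}$. For weights $w_{uv}\in\{0,1,-1\}$ on the pairs in $[n]$, define
\[
\mathcal M(n,k,w,\Delta)=\sum_{s\text{ leading}}z_{s,\Delta}^{\,n}\ \E\Bigl(\sum_{u<v}w_{uv}\langle\xi_s(x_u),\xi_s(x_v)\rangle\Bigr)^k,
\]
where $x_1,\ldots,x_n$ are independent with law $\nu_{s,\Delta}$. We can approximate these moments up to a common unknown factor.

\begin{lemma}
\label{lem:moments}
For positive integers $n,k,\bar\Delta,b$ with $n$ even, there is a real number $\chi>0$ with the following property. Given $w$ and $\Delta$ with $(k^2+1)n\le\Delta\le\bar\Delta$, we can use the oracle to compute a rational number within $\chi2^{-b}$ of $\chi\,\mathcal M(n,k,w,\Delta)$, in time polynomial in $n,k,\bar\Delta,b$.
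\end{lemma}
\begin{proof}
Join each pair in $[n]$ by $k^2+1$ parallel edges, and add parallel edges along a perfect matching to make the multigraph $\Delta$-regular. Given integers $0\le t_{uv}\le k^2$, replace $t_{uv}$ of the edges between $u$ and $v$ by paths of length $m$. Replace all other edges by paths of length at least $(k+1)m$, chosen so that the total length of all paths is
\[
\Lambda=C_0\,n\bar\Delta(k+1)m .
\]
Here $C_0$ is a positive integer with $(\lambda_s/\lambda)^{C_0}\le\rho$ whenever $\lambda_s<\lambda$. The resulting graph $H$ is connected, so
\[
t(H,W)=\sum_s\lambda_s^{\Lambda}z_{s,\Delta}^{\,n}\ \E\prod_{\text{paths}}\bigl(1+\delta_{s,\,\mathrm{length}}(x_u,x_v)\bigr),
\]
where $u,v$ are the ends of the path. In what follows, $\poly$ denotes a polynomial in $n,k,\bar\Delta$ that does not depend on $m$.

A trivial component contributes an amount independent of the numbers $t_{uv}$. A nontrivial component with $\lambda_s<\lambda$ contributes at most $2^{\poly}\lambda^\Lambda\rho^{(k+1)m}$. For a nontrivial component with $\lambda_s=\lambda$ we have $|\delta_{s,l}|\le C\rho^l$. So the expectation equals
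\begin{equation}
\label{eq:expand}
\sum_{|\alpha|\le k}\ \prod_{u<v}\binom{t_{uv}}{\alpha_{uv}}\ \E\prod_{u<v}\delta_{s,m}(x_u,x_v)^{\alpha_{uv}}\ +\ O\bigl(2^{\poly}\rho^{(k+1)m}\bigr),
\end{equation}
where $\alpha$ ranges over families of nonnegative integers.

Write $w=w^+-w^-$ for the positive and negative parts, and set $t_{uv}=\tau(w^+_{uv}+\gamma w^-_{uv})$ for $\tau,\gamma\in\{0,\ldots,k\}$. Take the $k$th finite difference in $\tau$. This removes the trivial components exactly, and turns the sum in \eqref{eq:expand} into
\[
\E\Bigl(\sum_{u<v}(w^+_{uv}+\gamma w^-_{uv})\,\delta_{s,m}(x_u,x_v)\Bigr)^k .
\]
This is a polynomial of degree at most $k$ in $\gamma$, so Lagrange interpolation evaluates it at $\gamma=-1$. Both steps are rational linear combinations with coefficients of absolute value at most $2^{\poly}$.

Finally, replace $\delta_{s,m}$ by $\rho^m\langle\xi_s,\xi_s\rangle$ on the leading components, and by $0$ on those with $\rho_s<\rho$. For a constant $\eta_0<1$, the number we have computed is
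\[
\lambda^\Lambda\rho^{km}\bigl(\mathcal M(n,k,w,\Delta)+O(2^{\poly}\eta_0^m)\bigr).
\]
Take $\chi=\lambda^\Lambda\rho^{km}$, with $m$ a sufficiently large polynomial in $n,k,\bar\Delta,b$.
\end{proof}

A bounded nonconstant random variable is not Gaussian. We need a quantitative form of this fact as $\Delta$ grows.

\begin{lemma}
\label{lem:cumulant}
Fix a leading component. There are an even $j\ge4$ and $u_0\in(0,1)$ such that, for every sufficiently large $\bar\Delta$, some integer $\Delta\in[u_0\bar\Delta,\bar\Delta]$ makes the following three numbers at least $2^{-C\bar\Delta}$:
\begin{itemize}
\item the absolute value of the $j$th cumulant of the first coordinate $\xi_1$ under $\nu_\Delta$;
\item the least eigenvalue of the covariance matrix of $\xi$ under $\nu_\Delta$;
\item the normalizing constant $z_\Delta$.
\end{itemize}
\end{lemma}
\begin{proof}
Under $\nu_1$, the difference of two independent copies of $\xi_1$ is bounded, symmetric and nonconstant. It is not Gaussian, so it has a nonzero cumulant of some even order $j\ge4$. That cumulant is twice the $j$th cumulant of $\xi_1$.

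The $j$th cumulant of a random variable is the expectation of a fixed polynomial $Q$ in $j$ independent copies of it. Let $B=\sup\psi$. Let $\mu$ be the finite signed measure on $(0,1]$ obtained by pushing $Q(\xi_1(x_1),\ldots,\xi_1(x_j))\,dx$ forward under the map $u=\prod_i(\psi(x_i)/B)$. The $j$th cumulant under $\nu_\Delta$ is then
\[
(B^\Delta/z_\Delta)^j\int u^\Delta\,d\mu(u),
\]
and the first factor is at least $1$. The case $\Delta=1$ shows that $\mu\ne0$. So there is $u_0\in(0,1)$, not an atom of $\mu$, with $\mu((u_0,1])\ne0$.

By the law of large numbers, the polynomials
\[
p(u)=\sum_{i\ge u_0\bar\Delta}\binom{\bar\Delta}{i}u^i(1-u)^{\bar\Delta-i}
\]
converge boundedly to the indicator of $(u_0,1]$ at every $u\ne u_0$ as $\bar\Delta\to\infty$. Hence $|\int p\,d\mu|\ge c$ for large $\bar\Delta$. All monomials of $p$ have degree in $[u_0\bar\Delta,\bar\Delta]$, and the absolute values of their coefficients sum to at most $3^{\bar\Delta}$. So $|\int u^\Delta d\mu|\ge c\,3^{-\bar\Delta}$ for some $\Delta$ in this range.

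The other two bounds hold for every $\Delta\le\bar\Delta$. For small fixed $\varepsilon>0$, the quadratic form
\[
\theta\mapsto\iint_{\psi(x),\psi(x')\ge\varepsilon}\langle\theta,\xi(x)-\xi(x')\rangle^2\,dx\,dx'
\]
is positive definite, by the linear independence in Lemma~\ref{lem:spectral}. On the set $\{\psi\ge\varepsilon\}$, the density of $\nu_\Delta$ is at least $(\varepsilon/B)^\Delta$. This bounds the covariance, and clearly $z_\Delta\ge c\,\varepsilon^\Delta$.
\end{proof}

\subsection{The Reduction}

Fix $j$ and $u_0$ from Lemma~\ref{lem:cumulant}. For even $N\ge4$, let $\mathbb T$ be the torus grid on $\mathbb{Z}_N^2$ in which vertical neighbors are joined by one edge and horizontal neighbors by $(j-2)/2$ parallel edges. It is connected and $j$-regular. We call its vertices \emph{sites}. For a symmetric $j$-linear form $\kappa$ on $\mathbb{R}^q$ and a positive definite matrix $\Sigma$, let $\mathbb T(\kappa,\Sigma)$ be the tensor contraction with $\kappa$ at every site and $\Sigma$ on every edge. The next bound is a standard reflection positivity estimate.

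\begin{lemma}
\label{lem:torus}
Let $e_1$ be the first basis vector and $\sigma_0$ the least eigenvalue of $\Sigma$. Then
\[
\mathbb T(\kappa,\Sigma)\ \ge\ \bigl(|\kappa(e_1,\ldots,e_1)|\,\sigma_0^{j/2}\bigr)^{N^2}\ \ge\ 0 .
\]
\end{lemma}
\begin{proof}
Absorb $\Sigma^{1/2}$ into each argument of $\kappa$, obtaining a symmetric form $\kappa'$ with the identity on the edges. Let $e$ be the unit vector in the direction of $\Sigma^{-1/2}e_1$. Then $|\kappa'(e,\ldots,e)|\ge|\kappa(e_1,\ldots,e_1)|\sigma_0^{j/2}$.

Contracting one row of the torus gives a real symmetric matrix $R$ on $(\mathbb{R}^q)^{\otimes N}$. Putting $e$ into the two vertical arguments of $\kappa'$ gives a real symmetric matrix $Y$ on $(\mathbb{R}^q)^{\otimes(j-2)/2}$. Since $N$ is even,
\[
\mathbb T(\kappa,\Sigma)=\tr R^N\ge\langle e^{\otimes N},Re^{\otimes N}\rangle^N=(\tr Y^N)^N\ge\kappa'(e,\ldots,e)^{N^2}. \qedhere
\]
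\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ordered}]
We count the independent sets of a graph $G$. After adding isolated vertices, assume that its vertex set is $\mathbb{Z}_N$ with $N$ even and sufficiently large.

\emph{Encoding on the torus.}
We assign bits to the edges of $\mathbb T$. At the site in row $a$ and column $a'$, allow the local assignments in which all horizontal edges have a common bit $\alpha$ and both vertical edges have a common bit $\alpha'$, subject to two conditions: $\alpha=\alpha'$ if $a=a'$, and $\alpha\alpha'=0$ if $aa'\in E(G)$. Let $J$ be the number of assignments allowed at every site. It is the number of independent sets of $G$. We will also run the construction with only the all-zero local assignment allowed, in which case $J=1$.

\emph{The weights.}
Put $g=N^2$ and $k=jg$. For each edge $e$ of $\mathbb T$ and each bit $\alpha$, create two \emph{hubs}. Let $X_{e,\alpha}$ be the value of $\xi$ at the first hub minus its value at the second. Choose a sign $\gamma_v$ for each site $v$, and integers $n_+,n_-\in\{0,\ldots,k\}$.

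For each site $v$, each allowed local assignment $\beta$ at $v$, and each sign vector $\epsilon=(\epsilon_e)_{e\ni v}$, create $n_+$ or $n_-$ \emph{leaves}, according to the sign of $\gamma_v\prod_e\epsilon_e$. For each $e\ni v$, join each such leaf to the two hubs of $(e,\beta(e))$ with weights $\epsilon_e$ and $-\epsilon_e$. All other weights are zero. Add isolated vertices so that the number $n$ of vertices is even and is the same for all these choices and for both runs.

\emph{Extracting $J$.}
Fix a leading component and $\Delta$. Let $\Psi(\theta)=\log\E e^{\langle\theta,\xi\rangle}$ be the cumulant generating function of $\xi$. Let $\kappa$ be its $j$th cumulant form, so that the degree-$j$ term of $\Psi(\theta)$ is $\kappa(\theta,\ldots,\theta)/j!$. Let $\Sigma$ be the covariance of $\xi$. Integrating out the leaves shows that the $k$th moment in the definition of $\mathcal M$ is $k!$ times the coefficient of $\tau^k$ in
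\[
\E\exp\Bigl(\sum_{v,\beta,\epsilon}n_{\pm}\,\Psi\bigl(\tau\textstyle\sum_{e\ni v}\epsilon_eX_{e,\beta(e)}\bigr)\Bigr).
\]
This coefficient is a polynomial of degree at most $k$ in $n_+,n_-$. By interpolation we may substitute $n_\pm=\pm\zeta$ for an indeterminate $\zeta$.

After this substitution, the terms for the different $\epsilon$ are summed with signs $\gamma_v\prod_e\epsilon_e$. Every term of $\Psi$ of degree less than $j$ cancels, and in degree $j$ only the multilinear term survives. So the exponent becomes
\[
\zeta\Bigl(2^j\tau^j\sum_v\gamma_vP_v+O(\tau^{j+1})\Bigr),
\qquad\text{where}\quad
P_v=\sum_{\beta}\kappa\bigl(X_{e,\beta(e)}:e\ni v\bigr).
\]
The coefficient of $\zeta^g$ in the $k$th moment is therefore $(2^kk!/g!)\,\E(\sum_v\gamma_vP_v)^g$.

Compute this coefficient with all $\gamma_v=1$, and subtract its value with $\gamma_{v_0}=-1$ at a single site $v_0$. Only the monomials $\prod_vP_v^{a_v}$ with $a_{v_0}$ odd remain, each doubled. For an edge $e=uv$, negating both $X_{e,0}$ and $X_{e,1}$ preserves the distribution and multiplies such a monomial by $(-1)^{a_u+a_v}$. Since $\mathbb T$ is connected, the expectation is zero unless all $a_v$ are odd. Their sum is $g$, so then they all equal $1$. The difference is thus $2^{k+1}k!\,\E\prod_vP_v$.

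The variables belonging to different edges are independent. Moreover, $\E[X_{e,\alpha}X_{e,\alpha'}^{\mathsf T}]$ equals $2\Sigma$ if $\alpha=\alpha'$ and $0$ otherwise. Hence
\[
\E\prod_vP_v=J\cdot\mathbb T(\kappa,2\Sigma).
\]

\emph{Removing the unknown factor.}
Let $\bar\Delta=C_1(k^2+1)n$ for a fixed integer $C_1\ge1/u_0$, and sum over all $\Delta$ from $(k^2+1)n$ to $\bar\Delta$. The operations above do not depend on the component. They form a rational linear combination of polynomially many values $\mathcal M(n,k,w,\Delta)$, with coefficients of polynomial bit length, that equals $J\Theta$, where
\[
\Theta=2^{k+1}k!\sum_\Delta\ \sum_{s\text{ leading}}z_{s,\Delta}^{\,n}\,\mathbb T(\kappa_{s,\Delta},2\Sigma_{s,\Delta}).
\]
Every term is nonnegative by Lemma~\ref{lem:torus}. By Lemmas~\ref{lem:cumulant} and~\ref{lem:torus}, at least one term is at least $2^{-\poly(N)}$.

Apply Lemma~\ref{lem:moments} to both runs, with $b$ a sufficiently large polynomial in $N$. We obtain approximations to $\chi\Theta J$ and to $\chi\Theta$, each with error at most $2^{-2N}\chi\Theta$. Since $J\le2^N$, the integer nearest to their ratio is $J$.
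\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\fc$ is not order-free, Propositions~\ref{prop:orderfree} and~\ref{prop:ordered} give hardness. If it is order-free and $\fc^\flat$ is not balanced, Proposition~\ref{prop:unbalanced} gives hardness. In the remaining case, Lemma~\ref{lem:easy} and Theorem~\ref{thm:ccl} give an algorithm. Order-freeness is decided by a finite search, and balance is decidable by Theorem~\ref{thm:ccl}.
\end{proof}

If every $L_j$ has one element, then $\fc$ is order-free exactly when all its functions are constant. So the permutation dichotomy of \cite{lm} extends to weights and to any number of orders. The criterion is also explicit for graphs, tournaments and uniform hypergraphs.

\begin{corollary}
\label{cor:affine}
Let $d=0$, let $|L_t|=2$, and let all other label sets have one element. Let $\fc$ be a set of $0$-$1$ valued functions, and view each $k$-ary function in $\fc$ as a subset of $D_k\cong\mathbb{F}_2^{\binom kt}$. If each of these subsets is empty or an affine subspace, then $\Str(\fc)$ is computable in polynomial time. Otherwise it is \#P-complete.
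\end{corollary}
\begin{proof}
In the affine case, use Gaussian elimination with one unknown for each $t$-subset of $V$. Otherwise the Boolean \#CSP over these relations is \#P-hard \cite{ch}. It reduces to $\CSP(\fc^\flat)$: represent each Boolean variable by a variable in $D_t$, and each constraint by a variable in $D_k$ tied to its arguments by the maps $\partial_T$ with $|T|=t$. By Theorems~\ref{thm:main} and~\ref{thm:ccl}, the problems $\CSP(\fc^\flat)$ and $\Str(\fc)$ are both computable in polynomial time or both \#P-hard. Both lie in \#P, so they are equivalent.
\end{proof}

\section{Counting Orbits}
\label{sec:orbit}

Let $\mathbb{A}$ be uniform. Write $x^{\underline k}=x(x-1)\cdots(x-k+1)$, and define a linear functional $\lc$ on $\mathbb{Q}[x]$ by $\lc(x^{\underline k})=o_k$. For an instance $I$ with $n$ variables, let $Z_k$ be the number of orbits of solutions that take exactly $k$ values, and put
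\[
c_I(x)=\sum_{k=0}^nZ_k\,x^{\underline k}/o_k .
\]

\begin{lemma}
\label{lem:padding}
The polynomial $c_I$ is computable in polynomial time with an oracle for $\Orb_{\mathbb{A}}(\Gamma)$.
\end{lemma}
\begin{proof}
By (U2), the pointwise stabilizer of a $k$-set has $o_{k+1}/o_k$ orbits outside that set. So the number $N(k,m)$ of its orbits on $A^m$ satisfies $N(k,0)=1$ and
\[
N(k,m+1)=kN(k,m)+(o_{k+1}/o_k)\,N(k+1,m).
\]
Since $x\cdot x^{\underline k}=kx^{\underline k}+x^{\underline{k+1}}$, we get $N(k,m)=\lc(x^{\underline k}x^m)/o_k$. Thus the oracle, applied to $I$ with $m$ new unconstrained variables, returns $\lc(c_Ix^m)$.

We query it for $0\le m\le n+k_0$ and solve the resulting linear system. To see that the solution is unique, let $c$ have degree at most $n$ and satisfy $\lc(cx^m)=0$ for all these $m$. Then $\lc(x^{\underline{k_0}}c^2)=0$. Let $Y$ be a Poisson variable whose mean is the random variable $\Lambda$ of (U3), so that $\E Y^{\underline i}=\E\Lambda^i$. For every polynomial $p$,
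\[
\lc(x^{\underline{k_0}}p)=o_{k_0}\,\E\,p(k_0+Y),
\]
as one checks on the basis $p=(x-k_0)^{\underline i}$. Hence $\E\,c(k_0+Y)^2=0$. Since $\E\Lambda>0$, the variable $Y$ has infinite support, so $c=0$.
\end{proof}

A relation is \emph{rectangular} if, for every split of its coordinates into two nonempty groups, it contains $(\mathbf a',\mathbf b')$ whenever it contains $(\mathbf a,\mathbf b)$, $(\mathbf a,\mathbf b')$ and $(\mathbf a',\mathbf b)$. The next lemma is proved for $(\mathbb{Q};<)$ in \cite[Lemma 5.3]{lm}. The argument given there needs only (U1), and we include it for completeness.

\begin{lemma}
\label{lem:rectangular}
If a nonempty definable relation $R$ is not a conjunction of equalities, then some projection of $R$ is not rectangular.
\end{lemma}
\begin{proof}
Take a projection $S$ of least arity $t$ that is not a conjunction of equalities. By transitivity, $t\ge2$. By minimality, no two coordinates of $S$ are always equal, and therefore every proper projection of $S$ is full.

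Suppose that $S$ is rectangular. Fix a coordinate. The sets of values it can take, given the other coordinates, form an invariant partition of $A$. This partition has more than one class because $S\ne A^t$. By primitivity, each coordinate is therefore determined by the others.

Take $(a_1,\ldots,a_t)\in S$ with $a_1,\ldots,a_{t-1}$ distinct. By (U1), $a_t=a_i$ for some $i<t$. If $t=2$, then $S$ is the equality relation, a contradiction. If $t>2$, use (U1) to move some $a_l$ with $l\notin\{i,t\}$ while fixing the other entries. This gives two tuples of $S$ that differ in exactly one coordinate, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
In the tractable case, the answer is $0$ if an empty relation occurs. Otherwise it is $\lc(x^m)$, where $m$ is the number of classes of variables after merging those forced to be equal.

In the other case, Lemma~\ref{lem:rectangular} gives some $R\in\Gamma$ with a nonrectangular projection. Choose three tuples of $R$ witnessing this, and let $q$ be the number of distinct elements in them. For each orbit $\omega$ of injective $q$-tuples, let $R_\omega$ be the relation on $[q]$ that $R$ induces on a representative. Let $R^*$ be the disjoint union of the $R_\omega$. One $R_\omega$ contains the three witnesses, and the missing fourth corner is still missing in $R^*$. So an instance with a single constraint shows that $\{R^*\}$ is not balanced. By Theorem~\ref{thm:ccl}, $\CSP(\{R^*\})$ is \#P-hard.

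It remains to reduce this problem to $\Orb_{\mathbb{A}}(\Gamma)$. It suffices to treat a connected instance $I$, for which the answer is the sum over $\omega$ of the number of solutions over $R_\omega$. Each partition of $V$ into $k$ classes is the kernel of $q^{\underline k}$ maps $V\to[q]$. For each such map, (U2) shows that every orbit of injective $k$-tuples is induced on its image by exactly $o_q/o_k$ choices of $\omega$. The answer is therefore $o_q\,c_I(q)$, which Lemma~\ref{lem:padding} computes.
\end{proof}

\begin{proposition}
\label{prop:examples}
Let $|L_1|=1$ and $t\ge0$. Consider the class of finite sets $V$ equipped with a structure in $X(V)$ and with $t$ rooted binary trees with leaf set $V$, each encoded by its rooted triples. The Fra\"iss\'e limit of this class is uniform.
\end{proposition}
\begin{proof}
Linear orders, labelings and rooted binary trees are strong amalgamation classes, and hence so is their free superposition \cite{book}. So the limit exists and satisfies the second part of (U1). Its automorphism group is transitive because $|L_1|=1$. For any two distinct points $x,y$ and any orbit of injective pairs, there is a point $z$ with both $(x,z)$ and $(y,z)$ in that orbit. This gives primitivity.

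A structure on $k\ge1$ points has $(k+1)^d(2k-1)^t\prod_j|L_j|^{\binom k{j-1}}$ one-point extensions. This gives (U2), and shows that for $k\ge1$,
\[
o_k=(k!)^d\,\bigl((2k-3)!!\bigr)^t\prod_j|L_j|^{\binom kj}.
\]
Products and tails of moment sequences of measures on $[0,\infty)$ are again such sequences, so it suffices to check (U3) for each factor. The sequences $i!$, $(2i-1)!!$ and $c^{\binom i2}$ with $c>1$ are the moments of an exponential variable, a squared Gaussian and a lognormal variable.

For $j\ge3$ and $c\ge2$, the sequence $a_k=c^{\binom kj}$ satisfies $a_{k-1}a_{k+1}\ge16a_k^2$ for large $k$. So for all large $k$ and all $i,i'\ge0$,
\[
a_{k+i+i'}\le4^{-(i-i')^2}\sqrt{a_{k+2i}\,a_{k+2i'}} .
\]
After diagonal scaling, the Hankel matrices $(a_{k+i+i'})_{i,i'}$ are strictly diagonally dominant, and hence positive definite. By Stieltjes' theorem, a tail of $(a_k)$ is a moment sequence on $[0,\infty)$.
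\end{proof}

\section{Discussion}

The two counting versions behave very differently. When variables may coincide, the count reveals the finite substructures of the template, and only equalities remain tractable. When they may not, the tractable problems are exactly those that come from balanced finite-domain languages, apart from any collapse of \#P to polynomial time. In particular, although the labels of a graph or hypergraph cannot be wired together freely, this restriction creates no new tractable case.

Our results do not cover every finitely bounded homogeneous structure. The generic triangle-free graph and the generic partial order fail (U2), so padding an instance no longer gives a linear system with polynomially many unknowns. The injective version for rooted binary trees also remains open. A uniformly random tree does not restrict independently to disjoint sets of leaves, so it does not give a single kernel as in Section~\ref{sec:ordered}. Finally, Lemmas~\ref{lem:identity} and~\ref{lem:spectral} use nonnegativity. An extension of Theorem~\ref{thm:main} to complex weights would have to replace them and work with the conditions of Cai and Chen \cite{cc}.

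\end{document}
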